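# On Learning without Mixing from Dependent and Heavy-Tailed Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distribution-free risk bounds for dependent data divide the sample size $N$ by a mixing time $\tau$, and say nothing once $\tau$ exceeds $N$. We show that for forecasting with time-reversible inputs the correct divisor is $\sqrt{\min(\tau,N)}$. The inputs may be any function of a hidden stationary reversible Markov chain, and the responses need only a bounded conditional second moment. The model may be any o-minimally definable class, which covers linear models, decision trees and neural networks with unrestricted weights. One forecaster, which does not know the relaxation time $\tau$, has excess squared risk $\tilde O(\sqrt{\min(\tau,N)}/N)$ with high probability. In particular, all these classes are learnable at rate $\tilde O(N^{-1/2})$ with no mixing, moment, margin or small-ball condition on the inputs. We prove that the rate is optimal up to logarithms, that it fails without reversibility, and that mixing-free learning of linear functions requires a sample size exponential in the dimension.

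## 1 Introduction

Suppose that pairs $(X_1,Y_1),\dots,(X_N,Y_N)\in\mathbb R^d\times\mathbb R$ arrive in order, and that we wish to predict each response about as well as the best function in a class $\mathcal F$. At time $t$ the learner knows $\mathcal H_t=\sigma(X_1,\dots,X_t,Y_1,\dots,Y_{t-1})$ and issues a forecast $\hat y_t$. Its excess risk relative to $f\in\mathcal F$ is
$$
\mathcal E_N(f)=\frac1N\sum_{t=1}^N\Big[(\hat y_t-\mu_t)^2-(f(X_t)-\mu_t)^2\Big],\qquad \mu_t=\mathbb E[Y_t\mid\mathcal H_t].
$$
The $t$-th term is the conditional expectation of $(\hat y_t-Y_t)^2-(f(X_t)-Y_t)^2$. For stationary data, the natural benchmark $f$ is the population risk minimizer.

Roy, Balasubramanian and Erdogdu [RBE21] asked what can be learned when data are both dependent and heavy-tailed. They studied empirical risk minimization (ERM) by combining the small-ball method [Men14] with blocking for $\beta$-mixing sequences [Yu94]. Blocking leaves about $N/\tau$ useful observations. Under norm-equivalence assumptions, later work removed $\tau$ from the leading term of the risk, but only after a burn-in that grows with the mixing time [ZT22, ZTPM24].

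Two questions remain. How much does dependence cost when nothing is assumed about the tails of the inputs? And can anything be learned before the process has mixed?

**Our Contributions:** We answer both questions for reversible inputs. Up to logarithms and constants depending on $\mathcal F$, the worst-case excess risk is as follows.

| Inputs | Excess squared risk |
|---|---|
| independent | $1/N$ |
| reversible, relaxation time $\tau\le N$ | $\sqrt\tau/N$ |
| reversible, no mixing assumption | $1/\sqrt N$ |
| not reversible, relaxation time $\tau\le N$ | at least $\tau/N$ |

The upper bounds hold for every definable class. The lower bounds hold already for linear functions on $\mathbb R^2$. We also treat classification and Lipschitz convex losses, such as the Huber loss. The proof reduces learning a class with $D$ parameters to counting the records of $3D$ real statistics over all time scales, and shows that reversible chains set few records.

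**Motivation:** The choice of the forecasting risk is forced. Suppose that a predictor is instead tested on a fresh stationary draw. Then a chain that repeats each state about $\tau$ times supplies only $N/\tau$ observations, and there is no mixing-free guarantee; see also [NWB+20].

For forecasting, online learning gives mixing-free rates when $\mathcal F$ can be discretized in advance, for example when inputs and parameters are bounded and the model is Lipschitz [RS14]. This route is closed when the input law is unknown and has arbitrary tails, or when the model is discontinuous. Even thresholds cannot be learned from arbitrary sequences [Lit88], and stationarity does not help (Theorem 3.4).

Reversibility does help. Unlike a mixing rate, it is often known by design. It holds for Metropolis–Hastings samplers, overdamped Langevin diffusions, birth–death queues and random walks on undirected networks.

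**Related Works:** The closest model is that of Aldous and Vazirani [AV95], who predict labels along a random walk on a large graph and analyze Occam algorithms. Gamarnik [Gam03] treats VC classes, with a sample size proportional to $\tau$ that also grows with the number of states. VC classes satisfy uniform laws of large numbers under ergodic sampling, but without rates [AN10]. Slow mixing is studied in [DM24], and median-of-means under mixing in [LT26].

Earlier results that avoid mixing use other structure. Examples are linear dynamics with a conditional small-ball property [SMT+18], a small state space [HJW21], and smoothness-type constraints on the conditional input laws [HRS21, BSR26]. We know of no earlier rate for halfspaces in general dimension that is uniform over all reversible chains.

Several of our tools are borrowed. Experts that guess the update times of a learner come from [BPS09], and our description length is a variant of stochastic sequential covering [WHGS23]. Eliminating one parameter at a time is the method of vertical decompositions [CEGS91, CGS20]. Square-root growth of record counts is classical for symmetric random walks [SA54]. Lemma 2.1 is a Wiener–Hopf type argument, related in spirit to Ball's Markov type inequality [Bal92]. The aggregation rules adapt [CMS07, Cat12, KvE15].

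## 2 Assumptions and Preliminaries

Throughout, $N\ge2$, $0<\delta\le1/2$ and $a\wedge b=\min(a,b)$. The letter $C\ge1$ denotes an absolute constant whose value may change.

**Definition 1.** Let $(S_t)_{t\in\mathbb Z}$ be a stationary Markov chain on a standard Borel space, with marginal $\pi$ and transition operator $K$. It is *reversible* if $(S_0,S_1)$ and $(S_1,S_0)$ have the same law. Its *relaxation time* is $\tau=1/(1-\lambda)\in[1,\infty]$, where $\lambda$ is the norm of $K$ on the mean-zero functions in $L_2(\pi)$.

**Definition 2.** An *o-minimal structure* is a collection of subsets of the spaces $\mathbb R^n$ with three properties. It contains the semialgebraic sets. It is closed under Boolean operations, products and coordinate projections. Its subsets of $\mathbb R$ are finite unions of points and intervals. A map is *definable* if its graph belongs to the structure.

By Wilkie's theorem [Wil96], a single o-minimal structure contains every function built from finitely many arithmetic operations, comparisons, exponentials and logarithms. We use three standard facts [vdD98, Chapters 3 and 5].

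* **(O1) Cell decomposition.** Let $\psi(u,s)$, with $s\in\mathbb R$, be definable with finite range. There are a definable map $b(u)$ with finite range and finitely many definable real functions $g(u)$ such that $b(u)$ and the signs of the numbers $s-g(u)$ determine $\psi(u,s)$.
* **(O2) Finite VC dimension.** Let $\psi(u,\theta)$ be definable with finite range. As $\theta$ varies, the number of vectors $(\psi(u_i,\theta))_{i\le n}$ is bounded by a polynomial in $n$, uniformly in $u_1,\dots,u_n$.
* **(O3) Measurability.** Definable maps are Borel.

**Assumption 2.1.**

(a) **Reversible inputs.** For a known $p\ge1$ we have $X_t=(O_{t-p},\dots,O_t)$. Here $O_t=o(S_t)$ is a measurable vector-valued function of a stationary reversible chain with relaxation time $\tau\in[1,\infty]$.

(b) **Definable class.** We have $\mathcal F=\{f_\theta:\theta\in\mathbb R^D\}$, where $(x,\theta)\mapsto f_\theta(x)$ is definable in an o-minimal structure.

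(c) **Second moments.** For a known $M$ and all $t$, $\mathbb E[Y_t^2\mid\mathcal H_t]\le M^2$ almost surely.

In (a), the learner does not know the chain, the map $o$ or $\tau$, and the chain need not be ergodic. Models without lags simply ignore all coordinates but $O_t$. Condition (b) requires neither continuity nor bounded parameters. Condition (c) is the sequential form of the assumption used in distribution-free regression with independent data [MVZ21]. It is needed only for the squared loss, and the responses are otherwise arbitrary.

**Complexity Measures:** We measure complexity by the amount of advice needed to reproduce the values of $f$ online.

**Definition 3.** A *dictionary* is a countable family of rules $e=(e_t)_{t\le N}$ with weights $w(e)>0$, where $\sum_e w(e)\le1$ and each $e_t$ is a Borel function of $X_1,\dots,X_t$. The *description length* of a function $g$ is the random variable
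$$
\mathrm{DL}(g)=\inf\{\log(1/w(e)):\ e_t=g(X_t)\text{ for all }t\le N\}.
$$

For $B>0$, consider the grid $\{-B+2Bi/N:0\le i\le N\}$. Let $[f]_B(x)$ be the largest grid point not exceeding $f(x)$, or $-B$ if there is none. It lies within $2B/N$ of the truncation of $f(x)$ to $[-B,B]$.

**Record Inequalities for Reversible Chains:** A term of a sequence is a *record* if it strictly exceeds all earlier terms. The next two lemmas take the place of concentration inequalities. In both, $(S_t)$ is stationary and reversible with relaxation time at most $\tau$, and $n,k,h$ are positive integers.

**Lemma 2.1.** Let $F$ be a measurable real function. With probability at least $1-5kne^{-k}$, the sequence $F(S_0),\dots,F(S_{n-1})$ has at most $17k^{5/2}\sqrt{\tau\wedge n}$ records.

Consecutive windows of a reversible chain do not form a reversible chain, so the second lemma needs its own argument.

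**Lemma 2.2.** Let $W_i=W(S_{ih},\dots,S_{(i+1)h})$, where $W$ is measurable, takes values in $[0,1]$, and is unchanged when its arguments are reversed. With probability at least $1-7kn^2e^{-k}$, the sequence $W_0,\dots,W_{n-1}$ has at most $150k^{7/2}\sqrt{(1+\tau/h)\wedge n}$ records.

## 3 Main Results

All the upper bounds follow from the next theorem.

**Theorem 3.1 (Description length).** Let $\mathcal F$ satisfy (b). There is a constant $v\ge1$, depending only on $\mathcal F$, with the following property. For all $N$ and $B$ there is a dictionary with values in $[-B,B]$ such that, for every input process satisfying (a), every $f\in\mathcal F$ and every $\delta$, with probability at least $1-\delta$,
$$
\mathrm{DL}([f]_B)\le\Gamma(\delta):=p\,v\,\big(C\log(DN/\delta)\big)^{5D+1}\sqrt{\tau\wedge N}.
$$

**Theorem 3.2 (Rates with squared loss).** There is a forecaster, depending only on $\mathcal F,p,N,M$, with the following guarantee under Assumption 2.1. For every $f\in\mathcal F$ and every $\delta$, with probability at least $1-3\delta$,
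$$
\mathcal E_N(f)\le\frac{200M^2\,\Gamma(\delta)}{N}.
$$

**Corollary 3.1.** Suppose in addition that $(X_t,Y_t)$ is stationary. Then there is a randomized forecast $\hat y$ of $Y_N$, based on $\mathcal H_N$, with
$$
\mathbb E(\hat y-Y_N)^2\le\inf_{f\in\mathcal F}\mathbb E(f(X_1)-Y_1)^2+\frac{212M^2\,\Gamma(1/N)}N .
$$

**Remark 1.** Suppose that $\mu_t=f^*(X_t)$ for some $f^*\in\mathcal F$, and let $\iota>0$. The root mean square of $\hat y_t-f^*(X_t)$ is then $O(N^{-1/4+\iota})$ with no mixing assumption, and $O(N^{-1/2+\iota})$ for fixed $\tau$. The same two exponents appear in [RBE21] for the $L_2$ error of ERM, under exponential $\beta$-mixing together with a small-ball or norm-equivalence condition. Neither setting contains the other. Note also that the dependence on $1/\delta$ here is polylogarithmic, although the responses have only two moments.

**Theorem 3.3 (Rates with convex loss and for classification).** Assume (a) and (b). In each case below there is a forecaster, not depending on the law of the data, such that for every $f\in\mathcal F$ and every $\delta$ the bound holds with probability at least $1-\delta$.

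1. Let $\ell$ be convex and $1$-Lipschitz, and let the functions in $\mathcal F$ be bounded by $B$. For arbitrary responses,
$$
\frac1N\sum_{t=1}^N\big[\ell(\hat y_t-Y_t)-\ell(f(X_t)-Y_t)\big]\le12B\sqrt{\Gamma(\delta)/N}.
$$
2. If the functions in $\mathcal F$ take values $\pm1$ and $Y_t=f(X_t)$, the number of mistakes is at most $2\Gamma(\delta)$.

The rate in part 1 is $\tilde O((\tau\wedge N)^{1/4}/\sqrt N)$, whereas blocking gives $\sqrt{\tau/N}$. We now turn to optimality.

**Theorem 3.4 (Lower bounds).** Fix $N$, $\varepsilon\in(0,1/2]$ and any forecaster, possibly randomized. Let $p=1$ and $\mathcal L=\mathbb E\sum_{t\le N}(\hat y_t-Y_t)^2$. In each case below there are a stationary Markov chain, observations $O_t=o(S_t)\in\mathbb R^q$, labels $Y_t\in\{\pm1\}$ and a fixed $\theta\in\mathbb R^q$ such that $|\langle\theta,O_t\rangle-Y_t|\le\varepsilon$ for all $t$, and the stated properties hold.

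1. For any $\tau_0\in[4,N]$ and $q=2$: the chain is reversible, $\tau\le\tau_0$, and $\mathcal L\ge\sqrt{\tau_0}/52$.
2. For any $\tau_0\in[4,N]$ and $q=2$: the chain is not reversible, $\tau\le\tau_0$, and $\mathcal L\ge\tau_0/18$.
3. For any $q\ge4+\log_2N$: the chain is reversible and $\mathcal L\ge N/2$.

**Remark 2.** Since $\varepsilon$ is arbitrary, these are lower bounds on the excess risk of linear regression with $M=1$. They also apply to noiseless halfspaces, where $\mathcal L$ is four times the expected number of mistakes. Part 1 shows that the factor $\sqrt{\tau\wedge N}$ is necessary. Part 2, with $\tau_0=N$, shows that stationarity alone gives no rate. Part 3 shows that exponential dependence on $D$ cannot be avoided in general.

## 4 Illustrative Examples

### 4.1 Example 1: Linear Regression with Long Memory and Arbitrary Tails

Let $G^{(1)},G^{(2)},\dots$ be independent stationary AR(1) processes with standard Gaussian vector marginals and scalar coefficients $\rho_i\in(-1,1)$. Let $\sum_ic_i^2<\infty$, and set $O_t=\varphi(\sum_ic_iG_t^{(i)})$ for an unknown measurable map $\varphi$.

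The latent autocovariance $\sum_ic_i^2\rho_i^{|t|}$ can decay arbitrarily slowly, and $O_t$ need not have even a logarithmic moment. Let $Y_t$ be a bounded function of $X_t$ plus independent Pareto noise with finite variance.

*Verification of Assumption 2.1.* The state $S_t=(G_t^{(i)})_{i\ge1}$ is a product of independent reversible chains, so (a) holds. Linear functions satisfy (b), and (c) is immediate.

**Proposition 4.1.** For linear functions of $D$ coordinates one may take $v\le C^D$. Hence, under (a) and (c), for each linear $f$ and with probability at least $1-3\delta$,
$$
\mathcal E_N(f)\le pM^2\big(C\log(DN/\delta)\big)^{5D+1}N^{-1/2}.
$$

Together with Theorem 3.4, this places the mixing-free sample complexity of linear regression and of halfspaces, at fixed small error, between $2^{D-4}$ and $D^{O(D)}$.

### 4.2 Example 2: Neural Networks along a Monte Carlo Trajectory

Let $(S_t)$ be a Metropolis–Hastings chain in equilibrium, with an arbitrary and possibly multimodal target. Let $\mathcal F$ be a fixed architecture with $D$ unrestricted weights and ReLU, threshold, sigmoid or softmax units.

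*Verification of Assumption 2.1.* Detailed balance gives (a), and Wilkie's theorem gives (b). For responses satisfying (c), the excess risk is therefore $\tilde O(N^{-1/2})$, however rarely the chain moves between modes.

### 4.3 Example 3: High-Dimensional Regression Trees

Dictionaries can be combined, and for some classes this removes the exponential dependence on the number of parameters.

**Proposition 4.2.** For binary regression trees on $\mathbb R^d$ with $s\ge1$ axis-parallel splits, Theorems 3.1–3.3 hold with
$$
\Gamma(\delta)=Cs\big(\log d+p\sqrt{\tau\wedge N}\,\log^6(sN/\delta)\big).
$$

## 5 Proof Sketch of Theorem 3.1

For a threshold $\theta$, the past labels determine the next one unless the new point is closer to $\theta$ than all earlier points on its side. Such a time is a record, and Lemma 2.1 bounds the number of records.

With $D$ parameters, each input places thresholds on the last parameter $\theta_D$, at positions that depend on $\theta_1,\dots,\theta_{D-1}$. Comparing two thresholds is a question about $D-1$ parameters, which suggests induction. The obstacle is that the tightest earlier threshold depends on the whole trajectory. Comparisons with it are therefore not functions of a reversible chain.

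We instead ask how far back one must look to resolve the uncertainty. If this distance is about $m$, then a window of length about $m$ must set a record among such windows. In an interval of length $L$, Lemma 2.2 allows roughly $\sqrt{L/m}$ record windows. By induction, each contains roughly $\sqrt m$ uncertain times. The product is $\sqrt L$ at every scale $m$, so each parameter costs only logarithmic factors.

Each uncertain time is then settled by $O(\log N)$ bits of advice, and the dictionary lists all possible advice strings.

## 6 Conclusion

For reversible inputs, every definable class can be learned with effective sample size $N/\sqrt{\tau\wedge N}$, up to logarithms and whatever the tails of the inputs.

The result is information-theoretic. Our forecasters aggregate a very large dictionary, and we make no claim about ERM or about running time. The comparator is any fixed function, such as the population risk minimizer, and may not be chosen in hindsight. Efficient algorithms, hindsight comparators and the exact logarithmic factors remain open.

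## References

[AN10] T. Adams, A. Nobel. Uniform convergence of Vapnik–Chervonenkis classes under ergodic sampling. *Ann. Probab.*, 2010.

[AV95] D. Aldous, U. Vazirani. A Markovian extension of Valiant's learning model. *Inform. Comput.*, 1995.

[Bal92] K. Ball. Markov chains, Riesz transforms and Lipschitz maps. *GAFA*, 1992.

[BPS09] S. Ben-David, D. Pál, S. Shalev-Shwartz. Agnostic online learning. *COLT*, 2009.

[BSR26] M. Blanchard, A. Shetty, A. Rakhlin. Characterizing online and private learnability under distributional constraints via generalized smoothness. arXiv:2602.20585.

[Cat12] O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré*, 2012.

[CEGS91] B. Chazelle, H. Edelsbrunner, L. Guibas, M. Sharir. A singly exponential stratification scheme for real semi-algebraic varieties and its applications. *Theoret. Comput. Sci.*, 1991.

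[CGS20] A. Chernikov, D. Galvin, S. Starchenko. Cutting lemma and Zarankiewicz's problem in distal structures. *Selecta Math.*, 2020.

[CMS07] N. Cesa-Bianchi, Y. Mansour, G. Stoltz. Improved second-order bounds for prediction with expert advice. *Mach. Learn.*, 2007.

[DM24] N. Deb, D. Mukherjee. Trade-off between dependence and complexity for nonparametric learning. arXiv:2401.08978.

[Gam03] D. Gamarnik. Extension of the PAC framework to finite and countable Markov chains. *IEEE Trans. Inform. Theory*, 2003.

[HJW21] Y. Han, S. Jana, Y. Wu. Optimal prediction of Markov chains with and without spectral gap. *NeurIPS*, 2021.

[HRS21] N. Haghtalab, T. Roughgarden, A. Shetty. Smoothed analysis with adaptive adversaries. *FOCS*, 2021.

[KvE15] W. Koolen, T. van Erven. Second-order quantile methods for experts and combinatorial games. *COLT*, 2015.

[Lit88] N. Littlestone. Learning quickly when irrelevant attributes abound. *Mach. Learn.*, 1988.

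[LT26] A. Lovas, M. Tukora. Robust nonparametric methods for α-mixing sequences via median-of-means. arXiv:2610.15974.

[Men14] S. Mendelson. Learning without concentration. *COLT*, 2014.

[MVZ21] J. Mourtada, T. Vaškevičius, N. Zhivotovskiy. Distribution-free robust linear regression. *Math. Stat. Learn.*, 2021.

[NWB+20] D. Nagaraj, X. Wu, G. Bresler, P. Jain, P. Netrapalli. Least squares regression with Markovian data. *NeurIPS*, 2020.

[RBE21] A. Roy, K. Balasubramanian, M. A. Erdogdu. On empirical risk minimization with dependent and heavy-tailed data. *NeurIPS*, 2021.

[RS14] A. Rakhlin, K. Sridharan. Online non-parametric regression. *COLT*, 2014.

[SA54] E. Sparre Andersen. On the fluctuations of sums of random variables II. *Math. Scand.*, 1954.

[SMT+18] M. Simchowitz, H. Mania, S. Tu, M. Jordan, B. Recht. Learning without mixing. *COLT*, 2018.

[vdD98] L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.

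[WHGS23] C. Wu, M. Heidari, A. Grama, W. Szpankowski. Expected worst case regret via stochastic sequential covering. *TMLR*, 2023.

[Wil96] A. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. *J. Amer. Math. Soc.*, 1996.

[Yu94] B. Yu. Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.*, 1994.

[ZT22] I. Ziemann, S. Tu. Learning with little mixing. *NeurIPS*, 2022.

[ZTPM24] I. Ziemann, S. Tu, G. Pappas, N. Matni. Sharp rates in dependent learning theory. *ICML*, 2024.

## Appendix A Proofs of Section 2

### A.1 Proof of Lemma 2.1

**Step 1: records inside a set.** Let $G$ be a measurable set of states, and let $R_G$ count the records at times $t<n$ with $S_t\in G$. Put $\nu^2=(2n)\wedge(\tau+2n\pi(G))\ge1$. We claim that
$$
\mathbb P(R_G\ge ek\nu)\le ne^{-k}.\tag{1}
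$$

On the functions in $L_2(\pi)$ supported in $G$, define
$$
(T\phi)(x)=\mathbf 1_G(x)\sum_{t=1}^{n-1}\mathbb E_x\Big[\phi(S_t);\ F(S_t)>\max_{0\le s<t}F(S_s)\Big].
$$
Reversing time shows that its adjoint is
$$
(T^*\psi)(y)=\mathbf 1_G(y)\sum_{t=1}^{n-1}\mathbb E_y\Big[\psi(S_t);\ F(y)>\max_{1\le s\le t}F(S_s)\Big].
$$
Given $S_0$, the past and the future are independent and have the same law. Hence, for $\psi\ge0$,
$$
\begin{aligned}
\|T^*\psi\|^2&\le\sum_{s,t=1}^{n-1}\mathbb E\big[\psi(S_{-s})\psi(S_t);\ 0\text{ is the unique maximizer of }F(S_\cdot)\text{ on }[-s,t]\big]\\
&\le\sum_{L=2}^{2n-2}\mathbb E[\psi(S_0)\psi(S_L)].
\end{aligned}
$$
For the second inequality, shift time by $s$. The events that belong to one value of $L=s+t$ are then disjoint.

Since $\psi$ is supported in $G$, we have $(\int\psi\,d\pi)^2\le\pi(G)\|\psi\|^2$. The $L$-th term is therefore at most $\min(1,\lambda^L+\pi(G))\|\psi\|^2$. As $T^*$ preserves positivity, it follows that $\|T\|\le\nu$.

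If $t_1<\dots<t_k$ are record times, each $t_{i+1}$ is also a record time of the sequence started at $t_i$. The Markov property gives
$$
\mathbb E\binom{R_G}{k}\le n\langle\mathbf 1_G,T^{k-1}\mathbf 1_G\rangle\le n\nu^k.
$$
Now apply Markov's inequality and $\binom rk\ge(r/k)^k$ with $r=\lceil ek\nu\rceil$. This proves (1). Taking $G$ to be the whole space proves the lemma when $\tau\ge n$.

**Step 2: the case $\tau<n$.** Choose nondecreasing levels $a_1,\dots,a_{2k}$ with $\pi(F>a_i)\le2^{-i}\le\pi(F\ge a_i)$, and put $a_0=-\infty$. The set $G_i=\{a_{i-1}<F\le a_i\}$ has measure at most $2^{1-i}$.

For $\phi$ supported in $\{F<a_i\}$,
$$
|\langle\phi,K\phi\rangle|\le\lambda\|\phi\|^2+(1-\lambda)\Big(\int\phi\,d\pi\Big)^2\le(1-2^{-i}/\tau)\|\phi\|^2 .
$$
The restriction of $K$ to this set is self-adjoint, so its norm is at most $1-2^{-i}/\tau$. Let $n_i=\lceil k2^i\tau\rceil+1$. Except with probability $e^{-k}$, the chain visits $\{F\ge a_i\}$ before time $n_i$. After this visit there are no records in $G_i$.

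Apply (1) to $G_i$ with horizon $n\wedge n_i$. Here $\nu^2\le9k\tau$, so the number of records in $G_i$ is at most $3ek^{3/2}\sqrt\tau$, except with total probability $(n+1)e^{-k}$. The level $a_{2k}$ is exceeded with probability at most $n4^{-k}$. Summing over $i\le2k$ completes the proof. ∎

### A.2 Proof of Lemma 2.2

Put $V_i=S_{ih}$, and let $Q_x$ be the law of $W_0$ given $V_0=x$. Define
$$
q(x,y)=Q_x([y,1]),\qquad H_i(y)=\sum_{l=1}^iq(V_l,y).
$$

**Step 1: backward in time.** By reversibility and the symmetry of $W$, the law of $W_{l-1}$ given $(S_t)_{t\ge lh}$ is $Q_{V_l}$. For $l\le i$, the variable $W_i$ is a function of $(S_t)_{t\ge lh}$. Conditioning successively for $l=1,\dots,i$ and using $(1-q)e^q\le1$, we obtain
$$
\mathbb E\prod_{l=1}^i\mathbf 1\{W_{l-1}<W_i\}\,e^{q(V_l,W_i)}\le1 .
$$
So, except with probability $ne^{-k}$, every record index $i\ge1$ satisfies $H_i(W_i)\le k$.

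**Step 2: forward in time.** Let $\rho_i=Q_{V_i}(\{y:H_i(y)\le k\})$. This is the conditional probability of $\{H_i(W_i)\le k\}$ given $(S_t)_{t\le ih}$. Consequently
$$
\mathbb E\exp\Big(\sum_{i=1}^{n-1}\big(\mathbf 1\{H_i(W_i)\le k\}-(e-1)\rho_i\big)\Big)\le1.
$$
Except with a further probability $e^{-k}$, the number $R$ of records thus satisfies
$$
R\le1+k+2\sum_{i=1}^{n-1}\rho_i.\tag{2}
$$

**Step 3: an auxiliary reversible chain.** Given the chain, draw independent variables $F_i$ as follows. With probability $1/(2k)$, draw $F_i$ from $Q_{V_i}$. Otherwise set $F_i=-1$. Then $(V_i,F_i)$ is a stationary reversible chain, with relaxation time at most $1/(1-\lambda^h)\le1+\tau/h$.

Let $R'$ count the records of $F_1,\dots,F_{n-1}$. Suppose that $F_i=y\ge0$ and $H_i(y)\le k$. By a union bound, the conditional probability that some earlier $F_l$ is at least $y$ is at most $1/2$. Therefore
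$$
\mathbb E[R'\mid S]\ge\frac1{4k}\sum_{i=1}^{n-1}\rho_i .
$$
Put $r=17k^{5/2}\sqrt{(1+\tau/h)\wedge n}$. We have $\mathbb E[R'\mid S]\le r+n\mathbb P(R'>r\mid S)$. By Lemma 2.1 and Markov's inequality, this is at most $r+1$ except with probability $5kn^2e^{-k}$. Then (2) gives $R\le1+k+8k(r+1)$, which proves the lemma. ∎

## Appendix B Proof of Theorem 3.1

### B.1 Eliminating the parameters

A *query* is a point $z=(x,y)\in\mathbb R^{d+1}$. Its answer is $\psi_D(z,\theta)=\operatorname{sgn}(f_\theta(x)-y)$. Write $\theta^j=(\theta_1,\dots,\theta_j)$.

For $j=D,\dots,0$ we construct definable maps $\psi_j(z,\theta^j)$ with finite range, where $z$ is a tuple of $2^{D-j}$ queries. Suppose that $\psi_j$ is given and $j\ge1$. By (O1), there are a map $b_j$ and a finite set $\mathcal G_j$ of functions such that
$$
\phi_j(z,\theta^j)=\Big(b_j(z,\theta^{j-1}),\ \big(\operatorname{sgn}(\theta_j-g(z,\theta^{j-1}))\big)_{g\in\mathcal G_j}\Big)
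$$
determines $\psi_j(z,\theta^j)$. Define
$$
\psi_{j-1}\big((z,z'),\theta^{j-1}\big)=\Big(b_j(z,\theta^{j-1}),\ \big(\operatorname{sgn}(g'(z',\theta^{j-1})-g(z,\theta^{j-1}))\big)_{g,g'\in\mathcal G_j}\Big).
$$
Finally put $\phi_0=\psi_0$, which does not depend on $\theta$.

Two parameters *agree at level $j$* on a finite list $U$ of queries if they give the same value of $\phi_j$ on every tuple from $U$, repetitions allowed. Any two parameters agree at level $0$.

The *type* of $\theta$ on $U$ is the array of all these values for $j=1,\dots,D$. By (O2), there is $v\ge1$ such that any list of $n\ge1$ queries has at most $(2n)^v$ types. This is the constant in the theorem.

Now fix $\theta$. For $1\le j\le D$ and $\sigma\in\{-1,0,1\}$, define
$$
W_j^\sigma(U)=\max\Big\{e^{-|\theta_j-g(z,\theta^{j-1})|}:\ g\in\mathcal G_j,\ z\text{ a tuple from }U,\ \operatorname{sgn}(\theta_j-g(z,\theta^{j-1}))=\sigma\Big\},
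$$
with $\max\emptyset=0$. These $3D$ statistics depend only on the set of queries in $U$, and are nondecreasing in that set.

**Lemma B.1.** Suppose that $\hat\theta$ agrees with $\theta$ at level $j$ on $U'$ and at level $j-1$ on $U\cup U'$. If they disagree at level $j$ on $U$, then $W_j^\sigma(U)>W_j^\sigma(U')$ for some $\sigma$.

*Proof.* Suppose that $W_j^\sigma(U)\le W_j^\sigma(U')$ for all $\sigma$, and let $z$ be a tuple from $U$. Agreement at level $j-1$ on $(z,z)$ shows that $b_j(z,\cdot)$ is the same for both parameters.

Take $g\in\mathcal G_j$, and let $\sigma$ be the sign of $\theta_j-g(z,\theta^{j-1})$. There are $g'\in\mathcal G_j$ and a tuple $z'$ from $U'$ that give the same sign and lie at least as close to $\theta_j$. Write
$$
\theta_j-g(z,\theta^{j-1})=\big[\theta_j-g'(z',\theta^{j-1})\big]+\big[g'(z',\theta^{j-1})-g(z,\theta^{j-1})\big].
$$
The first bracket has sign $\sigma$, and the second has sign $\sigma$ or $0$. By the two hypotheses, neither sign changes when $\theta$ is replaced by $\hat\theta$. So the left side keeps the sign $\sigma$. Thus the parameters agree at level $j$ on $U$. ∎

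### B.2 Counting updates

This step is deterministic. Let $n$ be a power of two, let $Z_1,\dots,Z_n$ be finite lists of queries, and write $Z_I=\bigcup_{t\in I}Z_t$.

Put $t_0=0$. Define the *update* $t_i$ as the first $t>t_{i-1}$ for which some $\hat\theta$ has the same type as $\theta$ on $Z_{(0,t_{i-1}]}$ but disagrees with $\theta$ at level $D$ on $Z_t$. Fix one such $\hat\theta$ and call it the *witness* of the update.

Put $\kappa(m)=\tau\wedge m$. A *dyadic interval* is an interval $J=(a,a+L]\subseteq(0,n]$ in which $L$ is a power of two dividing $a$. For a power of two $m\le L$, consider the two sequences of consecutive windows of length $2m$ inside $J$ that start at $a$ and at $a+m$. We call these the *$m$-tilings* of $J$.

**Lemma B.2.** Let $A\ge1$. Suppose that for all $J$ and $m$ as above, each statistic $W_j^\sigma(Z_E)$ has at most $A\sqrt{\kappa(L)/\kappa(m)}$ records as $E$ runs through either $m$-tiling of $J$. Then the number $r$ of updates satisfies
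$$
1+r\le Q^D\sqrt{\kappa(n)},\qquad Q=17A(1+\log_2n).
$$

*Proof.* For $J=(a,a+L]$, let $u_j(J)$ count the updates $t\in J$ whose witness agrees with $\theta$ at level $j$ on $Z_{(a,t]}$. Then $u_D(J)=0$ and $u_0((0,n])=r$. We prove by downward induction on $j$ that
$$
1+u_j(J)\le Q^{D-j}\sqrt{\kappa(L)}\quad\text{for all dyadic }J.\tag{3}
$$

Assume (3) at level $j\ge1$. Let $t$ be an update counted by $u_{j-1}(J)$, and let $s$ be the preceding update, or $0$. Define the *scale* of $t$ as the smallest power of two $m$ for which one of the following holds.

* (i) $t\le a+2m$.
* (ii) $t>a+2m$, $\;t-s\le m$, and the witness disagrees with $\theta$ at level $j$ on $Z_{(t-m,t]}$.

The scale is at most $L$. Fix $m$, and divide $J$ into dyadic blocks of length $m$.

*Few blocks contain an update of scale $m$.* In case (i), $t$ lies in one of the first two blocks. In case (ii) we have $t-m\le s$, so the witness agrees with $\theta$ at level $j$ on $Z_{(a,t-m]}$. Lemma B.1 then gives a sign $\sigma$ with
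$$
W_j^\sigma(Z_{(t-m,t]})>W_j^\sigma(Z_{(a,t-m]}).
$$
Let $(b,b+m]$ be the block containing $t$. The window $E=(b-m,b+m]$ contains $(t-m,t]$ and belongs to one of the two $m$-tilings. All earlier windows of that tiling lie in $(a,t-m]$. By monotonicity, $E$ is a record for $W_j^\sigma$. With three signs and two tilings, the number of blocks is at most
$$
2+6A\sqrt{\kappa(L)/\kappa(m)}\le8A\sqrt{\kappa(L)/\kappa(m)}.
$$

*Each block contains few updates of scale $m$.* If $m=1$, it contains at most one. Let $m\ge2$, and let $J'$ be the half of the block that contains $t$. Neither (i) nor (ii) holds for $m/2$, which leaves two possibilities.

* We have $t-s>m/2$. This can happen only for the first update in $J'$.
* The witness agrees with $\theta$ at level $j$ on $Z_{(t-m/2,t]}$. Then $t$ is counted by $u_j(J')$.

By (3), the block therefore contains at most $2Q^{D-j}\sqrt{\kappa(m)}$ updates of scale $m$.

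Multiplying the two bounds and summing over the scales gives
$$
u_{j-1}(J)\le16A(1+\log_2n)\,Q^{D-j}\sqrt{\kappa(L)}.
$$
This implies (3) at level $j-1$. ∎

### B.3 The dictionary

We build one dictionary for each residue class of times modulo $p$. We then interleave their rules and multiply the weights, so that description lengths add.

Fix a class. For its $i$-th input $x=(O_{t-p},\dots,O_t)$, let $Z_i$ list the queries $(x,y)$ and $(x^{\rm rev},y)$. Here $x^{\rm rev}=(O_t,\dots,O_{t-p})$, and $y$ runs over the grid. There are at most $4N^2$ queries in total, so every initial segment has at most $T=\lfloor(8N^2)^v\rfloor$ types.

**The rules.** A rule is a string $((t_1,a_1),\dots,(t_r,a_r))$ of positive integers with $t_1<\dots<t_r\le N$ and $a_l\le T$. Its weight is $2^{-r-1}(NT)^{-r}$, and the weights sum to at most one.

At step $i$, the rule finds the last $t_l\le i$. It selects the $a_l$-th type, in lexicographic order, among those realized on $Z_{(0,t_l]}$. Before $t_1$ it allows all parameters. It outputs the largest grid point $y$ such that $f_{\hat\theta}(x)\ge y$ for some $\hat\theta$ of the selected type. If there is no such type or no such $y$, it outputs $-B$. The output is a definable function of the inputs seen so far, and is Borel by (O3).

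Given $\theta$, take the string that lists its updates and its types at those times. By the definition of an update, at every step $i$ all parameters of the selected type agree with $\theta$ at level $D$ on $Z_i$. So this rule always outputs $[f_\theta]_B(x)$. The description length for this class is at most
$$
(1+r)\log(2NT)\le Cv(1+r)\log N.\tag{4}
$$

**The number of updates.** Continue the sequence $Z_i$ along the chain up to a power of two $n\in[N,2N)$. After a time shift, $Z_i$ is a function of $S_{(i-1)p},\dots,S_{ip}$. Because the reversed inputs were included, the set $Z_{(b,b+2m]}$ is a reversal-invariant function of $S_{bp},\dots,S_{(b+2m)p}$.

Lemma 2.2 therefore applies to each statistic along each $m$-tiling, with $h=2mp$ and at most $L/m$ windows. Considering $m<\tau$ and $m\ge\tau$ separately gives
$$
(1+\tau/h)\wedge(L/m)\le\tfrac32\,\kappa(L)/\kappa(m).
$$
Take a union bound over residue classes, statistics, dyadic intervals, scales and tilings. The hypothesis of Lemma B.2 then holds with $A=200k^{7/2}$, except with probability $CDN^5ke^{-k}$. This is at most $\delta$ for $k=\lceil C\log(DN/\delta)\rceil$ with $C$ large enough.

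On the resulting event, $1+r\le(Ck^{9/2})^D\sqrt{\tau\wedge N}$ in every class. Summing (4) over the at most $p$ classes proves Theorem 3.1. ∎

## Appendix C Proofs of the Risk Bounds

Besides the conclusion of Theorem 3.1, the only property of $\Gamma$ used here is $\Gamma(\delta)\ge\log(N/\delta)$.

### C.1 Proofs for squared loss

*Proof of Theorem 3.2.* Use the dictionary with $B=M$, and let $\eta=1/(32M^2)$. Start from the weights $w(e)$. The forecast $\hat y_t$ is the average of the values $e_t$ under the current weights. For $y\in[-M,M]$, define
$$
z_t(y)=\eta(y-\hat y_t)(Y_t-\hat y_t),\qquad s_t(y)=4\eta^2M^2(y-\hat y_t)^2,\qquad \Phi_t=1+z_t+z_t^2-s_t .
$$
After $Y_t$ is revealed, the weight of $e$ is multiplied by $\Phi_t(e_t)$. Since $1+z+z^2\ge3/4$ and $s_t\le1/64$, we have $\Phi_t\ge1/2$.

Condition (c) gives $\mathbb E[z_t^2\mid\mathcal H_t]\le s_t$. The weighted average of the $z_t(e_t)$ is zero. Hence the total weight is a nonnegative supermartingale, and its final value is at most $1/\delta$ with probability at least $1-\delta$. Put $\bar y_t=[f]_M(X_t)$. On that event,
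$$
\sum_t\log\Phi_t(\bar y_t)\le\mathrm{DL}([f]_M)+\log(1/\delta).\tag{5}
$$

From $(1+z+z^2)(1-z+z^2)\ge1$ we obtain $1/\Phi_t\le1-z_t+z_t^2+3s_t$. The rule that reproduces $(\bar y_t)$ may depend on the future, but $\bar y_t$ itself is $\mathcal H_t$-measurable. With $\Delta_t=(\hat y_t-\mu_t)^2-(\bar y_t-\mu_t)^2$, we therefore have
$$
\mathbb E[1/\Phi_t(\bar y_t)\mid\mathcal H_t]\le1-\eta(\bar y_t-\hat y_t)(\mu_t-\hat y_t)+\tfrac\eta2(\bar y_t-\hat y_t)^2=1-\tfrac\eta2\Delta_t\le e^{-\eta\Delta_t/2}.
$$
So $\prod_te^{\eta\Delta_t/2}/\Phi_t(\bar y_t)$ has mean at most one. By Markov's inequality, (5) and Theorem 3.1, with probability at least $1-3\delta$,
$$
\sum_t\Delta_t\le64M^2\big(\Gamma(\delta)+2\log(1/\delta)\big)\le192M^2\Gamma(\delta).
$$
Since $|\mu_t|\le M$, truncating $f$ to $[-M,M]$ can only reduce $(f(X_t)-\mu_t)^2$. Rounding to the grid changes this quantity by at most $8M^2/N$. Hence $N\mathcal E_N(f)\le\sum_t\Delta_t+8M^2$. ∎

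*Proof of Corollary 3.1.* Draw $t$ uniformly from $\{1,\dots,N\}$. Run the forecaster on the data from time $N-t+1$ onward, and return its $t$-th forecast. By stationarity, its expected excess loss over any $f$ of finite risk is $\mathbb E\,\mathcal E_N(f)$. Apply Theorem 3.2 with $\delta=1/N$, and use $\mathcal E_N(f)\le4M^2$ on the exceptional event. ∎

### C.2 Proofs for convex loss and classification

*Proof of Theorem 3.3.* For part 1, give each pair $(e,\eta)$ with $\eta\in\{1/2,1/4,\dots\}$ the initial weight $\eta\,w(e)$. With current weights $\omega(e,\eta)$, forecast
$$
\hat y_t=\frac{\sum_{e,\eta}\eta\,\omega(e,\eta)\,e_t}{\sum_{e,\eta}\eta\,\omega(e,\eta)}.
$$
Let $\gamma_t$ be the right derivative of $\ell$ at $\hat y_t-Y_t$, and put $z_t(y)=\gamma_t(\hat y_t-y)/(2B)\in[-1,1]$. Multiply $\omega(e,\eta)$ by $1+\eta z_t(e_t)$. The total weight does not change, so it stays at most one.

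Put $\bar y_t=[f]_B(X_t)$ and $\Gamma=\Gamma(\delta)$. We have $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. On the event of Theorem 3.1, it follows that for every $\eta$,
$$
\eta\sum_tz_t(\bar y_t)-\eta^2N\le\Gamma+\log(1/\eta).
$$
If $\Gamma\le N/4$, choose $\eta\in(\frac12\sqrt{\Gamma/N},\sqrt{\Gamma/N}]$. Then $\log(1/\eta)\le\Gamma$, and $\sum_tz_t(\bar y_t)\le5\sqrt{N\Gamma}$. The same bound is trivial if $\Gamma>N/4$. By convexity, the total excess loss over $(\bar y_t)$ is at most $2B\sum_tz_t(\bar y_t)$. Rounding adds at most $2B$.

For part 2, take $B=1$, so that $[f]_1=f$. Predict by a weighted majority of the signs output by the rules that have been correct so far, counting zero as positive. Each mistake at least halves their total weight, and the rule that reproduces $f$ is never discarded. So there are at most $\mathrm{DL}(f)/\log2$ mistakes. ∎

## Appendix D Proof of Theorem 3.4

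In each part we bound the average of $\mathcal L$ over a random instance. Some fixed instance then satisfies the same bound.

### D.1 Parts 1 and 2

Let $b_1,\dots,b_k$ be independent uniform signs, and let $\Lambda\ge1+1/\varepsilon$. For a chain on $\{1,\dots,k\}$ independent of the signs, set
$$
o(j)=\Lambda^j\Big(1,\,-\sum_{i<j}b_i\Lambda^{-i}\Big),\qquad Y_t=b_{S_t},\qquad\theta=\Big(\sum_{i\le k}b_i\Lambda^{-i},\,1\Big).
$$
Then $|\langle\theta,o(j)\rangle-b_j|\le\varepsilon$. If $S_t>\max_{0\le s<t}S_s$, the learner's information depends only on the trajectory and on the signs $b_i$ with $i<S_t$. Its expected loss at such a time is at least one. It remains to count these times.

For part 1, let $k=\lfloor\sqrt{\tau_0}\rfloor\ge2$. The chain moves to each neighbor on the path with probability $1/4$ and otherwise stays put. It is reversible with uniform marginal. Its spectrum is nonnegative and its spectral gap is $\sin^2(\pi/(2k))\ge k^{-2}$. Since $N\ge k^2$, the expected number of these times is at least
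$$
\mathbb E(S_N-S_0)_+\ge\frac{\mathbb E(S_N-S_0)^2}{2k}\ge\frac{(1-e^{-1})(k^2-1)}{12k}\ge\frac k{26}\ge\frac{\sqrt{\tau_0}}{52}.
$$

For part 2, let $k=\lfloor\tau_0\rfloor$. With probability $1-1/k$ the chain moves from $j$ to $j+1$ modulo $k$. Otherwise it is refreshed uniformly. Its relaxation time is $k$. A time $1\le t\le k/2$ counts whenever $S_0\le k/2$ and no refresh has occurred, and this has probability at least $1/6$. The expected count is at least $\lfloor k/2\rfloor/6\ge\tau_0/18$. ∎

### D.2 Part 3

Let $D=q-2$, so that $N2^{-D}\le1/4$. We construct a reversible chain in which, at most times, some linear functional is far larger on the new input than on all earlier ones. The constants $H$ and $\Lambda$, the set $\mathcal A$ and the constant $R$ are chosen in that order.

**A walk on unitriangular matrices.** For $r\ge1$ and $j\le D$, let $k_j(r)$ be independent and uniform on $\{0,\dots,H-1\}$. Let $\epsilon_r$ be independent uniform signs. Index rows and columns by $0,\dots,D$, write $E_{i,j}$ for the matrix units, and put
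$$
h_r=\exp\Big(\epsilon_r\sum_{j=1}^D\Lambda^{H^{D-j}k_j(r)}E_{j-1,j}\Big),\qquad x_s=(h_1\cdots h_s)_{0,D},\qquad x_0=0.
$$
Expanding the product gives
$$
x_s=\sum_{1\le r_1\le\dots\le r_D\le s}c(r_1,\dots,r_D)\,\Lambda^{\sum_jH^{D-j}k_j(r_j)},\qquad \frac1{D!}\le|c|\le1.\tag{6}
$$
Take $H$ so large that, with probability at least $0.99$, the values $k_j(1),\dots,k_j(N)$ are distinct for every $j$. On this event the exponents in (6) are distinct integers.

For $s=t$, the largest exponent is found greedily. Set $r_0=1$, and let $r_j$ maximize $k_j$ on $[r_{j-1},t]$. Given $r_{j-1}$, the index $r_j$ is uniform on this interval, so the mean of $t-r_j$ halves at each step. Hence $r_D=t$ with conditional probability at least $1-N2^{-D}\ge3/4$.

When $r_D=t$, the largest power of $\Lambda$ in $x_t$ exceeds every power occurring in $x_1,\dots,x_{t-1}$. For any prescribed $\eta>0$, a sufficiently large $\Lambda$ then ensures
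$$
x_t\ne0,\qquad |x_s|\le\eta|x_t|\quad\text{for all }0\le s<t.\tag{7}
$$

**Stationarity.** The law of $h_r$ is invariant under inversion. Its finite support generates a nilpotent group, which has polynomial growth. So there is a finite word-metric ball $\mathcal A$ in which at least $99\%$ of the elements cannot leave $\mathcal A$ within $N$ steps.

Start uniformly on $\mathcal A$. Move from $S_{t-1}$ to $S_{t-1}h_t$ if this lies in $\mathcal A$, and otherwise stay put. The kernel is symmetric, so the chain is stationary and reversible. Let $V_t\in\mathbb R^{D+1}$ be the last column of $S_t$, and let $u$ be the first row of $S_0^{-1}$. If no move is rejected, then $\langle u,V_s\rangle=x_s$ for all $s\le N$.

For each $t\le N$, the probability that no move is rejected and (7) holds is at least $0.73$. Call such a trajectory *good at $t$*.

**The learning problem.** Let the variables $g_t$ be independent and uniform on $\{g:\big||g|-1\big|\le\varepsilon\}$. Let $w$ be a Gaussian vector with law $\mathcal N(0,R^2I)$, independent of everything else. Set
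$$
O_t=\big(V_t,\ g_t+\langle w,V_t\rangle\big)\in\mathbb R^q,\qquad Y_t=\operatorname{sgn}g_t,\qquad\theta=(-w,1).
$$
For each fixed $w$, the observation $O_t$ is a function of the reversible chain $(S_t,g_t)$, and $\langle\theta,O_t\rangle=g_t$ is within $\varepsilon$ of $Y_t$.

Condition on a trajectory that is good at $t$, and define
$$
w'=w+g_tu/x_t,\qquad g'_s=g_s-g_tx_s/x_t\quad(0\le s<t).
$$
For $s<t$, the last coordinate of $O_s$ equals $g'_s+\langle w',V_s\rangle$. The last coordinate of $O_t$ equals $\langle w',V_t\rangle$. If $\eta<1/4$, then also $Y_s=\operatorname{sgn}g'_s$. So everything the learner has seen is a function of $(w',g'_0,\dots,g'_{t-1})$.

Given $g_t$, this vector is a translate of $(w,g_0,\dots,g_{t-1})$. Each $g$-coordinate moves by at most $2\eta$. The vector $w$ moves by at most $2\|u\|/|x_t|$, a quantity with finitely many possible values once $\mathcal A$ is fixed. Translation of a density is continuous in total variation. We may therefore take $\eta$ small, and afterwards $R$ large, so that every such translation changes the law by at most $0.01$.

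The laws of the learner's information given $Y_t=1$ and given $Y_t=-1$ are then within total variation $0.02$. Since $\frac12[(y-1)^2+(y+1)^2]\ge1$ for every $y$, the conditional expected loss is at least $0.98$. Summing over $t$, the average of $\mathcal L$ is at least $0.73\cdot0.98\,N\ge N/2$. ∎

## Appendix E Proofs of Section 4

*Proof of Proposition 4.1.* We make the construction of Appendix B.1 explicit. Suppose that $\psi_j$ consists of the signs of $n_j$ functions of the form $a(z)\theta_j+c(z,\theta^{j-1})$, where $c$ is affine in $\theta^{j-1}$ and all coefficients are definable. This holds for $j=D$ with $n_D=1$.

For each such function, put $g=-c/a$ where $a\ne0$, and $g=0$ elsewhere. Let $b_j$ list the signs of all the $a$ and $c$. Then $\phi_j$ determines $\psi_j$, and $\psi_{j-1}$ has the same form with $n_{j-1}=n_j^2+2n_j$. Thus $n_j+1=2^{2^{D-j}}$.

A type on $n$ queries is therefore a sign pattern of at most $m=3D(2n)^{2^D}$ affine functions of $\theta\in\mathbb R^D$. There are at most $\sum_{i\le D}2^i\binom mi\le(2m+1)^D$ such patterns. This gives $v\le C^D$, and Theorem 3.2 gives the risk bound. The same construction applies to halfspaces. ∎

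*Proof of Proposition 4.2.* A rule first specifies a tree shape, a coordinate for each split and a grid value for each leaf. There are at most $(4d)^s(N+1)^{s+1}$ choices, which we weight uniformly.

For each split, the rule also specifies an element of the dictionary of Theorem 3.1 for $\pm1$-valued thresholds on that coordinate. For this class $D=1$ and $v$ is an absolute constant. We multiply all the weights, and the rule routes each input through the tree using the decoded signs.

Apply Theorem 3.1 to each of the $s$ thresholds of a fixed tree, with failure probability $\delta/s$, and add the description lengths. This gives the stated $\Gamma(\delta)$. The proofs in Appendix C then apply unchanged. ∎
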